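\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,enumerate}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{center}
{\LARGE\textbf{Autoregressive processes, phasetype overshoot and a renewal recursion}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.8cm}

\noindent\textbf{Abstract:} For an autoregressive process with phasetype upward innovations, Christensen described the joint law of threshold time and overshoot by a system of linear equations. His proof combines martingales with analytic continuation. We derive the result from one elementary integral and an induction, with no moment condition on the downward innovations. We also show that the system, written in vector form, is always nonsingular.
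\vspace{.8cm}

\section{Introduction}
First passage problems for autoregressive processes arise in statistical surveillance and in optimal stopping, and few of them can be solved in closed form. This note concerns a large class where that is possible. Fix $0<\lambda<1$ and let
\[X_n=\lambda X_{n-1}+S_n-T_n,\qquad n\in\N=\{1,2,\dots\},\]
with $X_0=x$ under $P_x$. Here $(S_n)$ and $(T_n)$ are independent i.i.d.\ sequences, $S_1$ is of phasetype, and $T_1$ has any distribution on $[0,\infty)$. For a level $b\geq0$ and a starting point $x<b$ we ask for the joint law of
\[\tau=\tau_b=\inf\{n\geq0:X_n\geq b\}\qquad\text{and}\qquad X_\tau-b.\]

Exponential innovations were treated by differential equations in \cite{N,CIN}, and the passage time for two-sided exponential innovations was studied in \cite{L}. The general problem was solved by Christensen \cite{C}, whose results we quote in the numbering of the arXiv version. He reduces it to finitely many unknowns, one for each phase in which $b$ can be crossed. His main result \cite[Theorem 3.4]{C} is a family of explicit linear equations for them.

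The proof in \cite{C}, which is the only one we know, adapts the martingales of \cite{NK}. Its test functions are built from the Laplace transform of the stationary law, and they may grow too fast to be integrable against the innovations. Their exponents are therefore scaled by a small complex parameter. This produces an error term, which is carried through optional sampling and a passage to the limit. Two analytic continuations then lead to the theorem.

The argument below integrates only up to the level $b$, so the integrability problem does not arise. The boundary terms at $b$ are exactly the coefficients of the linear system. This has two outcomes:
\begin{enumerate}
\item After the standard facts of Section \ref{sec:ph}, the theorem follows from a one-step identity (Lemma \ref{lem:step}) by induction (Theorem \ref{thm:main} and Corollary \ref{cor:C}). We use no stationary law, martingale or complex analysis, and the condition $E\log(1+|S_1-T_1|)<\infty$ of \cite{C} is not needed. The induction also gives a finite recursion for the probabilities themselves.
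\item The solution formula \cite[Theorem 3.7]{C} is conditional on the invertibility of a matrix. In Subsection \ref{sec:general} we prove, as a separate addition, that our system needs no such hypothesis. Section \ref{sec:stop} records a consequence for optimal stopping.
\end{enumerate}

The series that we use are those of \cite{C}, as is the reduction by the crossing phase. The closest precedent for the method is \cite[Section 2.1]{ABRS}, where repeated integration gives a convolution recursion, and hence a quotient of power series, for persistence probabilities under uniform innovations. Exit problems for other processes whose jumps have a rational transform are solved by martingales in \cite{JJ,J}. For reflected autoregressive processes, \cite{BMR} uses a Wiener--Hopf argument and iterates the resulting functional equation.

\section{Phasetype innovations}\label{sec:ph}
We first fix notation for phasetype laws and then express the overshoot through the phase at the crossing. Nothing in this section is new.

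\subsection{Definition and basic facts}
Let $(J_t)_{t\geq0}$ be a Markov chain with transient states $1,\dots,m$, called phases, and one absorbing state. Let $Q$ be the restriction of its generator to the phases, and let the row vector $\alpha$ be an initial distribution on them. The law of the absorption time is denoted by $PH(Q,\alpha)$. We put
\[B=-Q,\qquad q=B\mathbf 1,\]
where $\mathbf 1$ is the column of ones. We write $e_i$ for the $i$-th unit row vector and $R^i$ for a random variable with law $PH(Q,e_i)$.

Three textbook facts will be used \cite[Chapters II.4 and III.4]{As}. The matrix $B$ is invertible. For $t\geq0$ the entries of $e^{-tB}$ are the transition probabilities between phases, so they lie in $[0,1]$. Finally, $PH(Q,\alpha)$ has the density $\alpha e^{-sB}q$, $s>0$.

\subsection{The crossing phase and the overshoot}
Let $S_n$ be the absorption time of $J^{(n)}$, where the $J^{(n)}$ are independent copies of $J$, independent of $(T_n)$. In step $n$ the process first moves to $W_n=\lambda X_{n-1}-T_n$ and then climbs by $S_n$. Since $b\geq0$, we have $W_n<b$ on $\{\tau\geq n\}$. The event that $b$ is crossed in phase $i$ is
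\[G_i=\{\tau<\infty,\ J^{(\tau)}_{b-W_\tau}=i\}.\]
Up to a null set, this is the event $G_i$ of \cite{C}. Fix $\rho\in(0,1)$ and define, for $x<b$, the row vectors
\[p_n(x)=\big(P_x(\tau=n,G_i)\big)_{i=1}^m,\qquad
\Phi(x)=\sum_{n\geq1}\rho^np_n(x)=\big(E_x(\rho^\tau;G_i)\big)_{i=1}^m.\]
For bounded measurable $f$ on $(-\infty,b)$ with row vectors as values, let
\[\cP f(x)=E_x\big(f(X_1);X_1<b\big).\]

\begin{prop}\label{prop:phase}
Let $x<b$ and $n\in\N$.
\begin{enumerate}[(a)]
\item For $y\geq0$ we have $P_x(\tau=n,X_\tau-b\leq y)=\sum_iP_x(\tau=n,G_i)\,P(R^i\leq y)$. Hence, for measurable $g\geq0$,
\[E_x\big(\rho^\tau g(X_\tau);\tau<\infty\big)=\sum_{i=1}^m\Phi_i(x)\,Eg(b+R^i).\]
\item $p_1(x)=E\big(\alpha e^{(\lambda x-T_1-b)B}\big)$ and $p_{n+1}=\cP p_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition on the first $n-1$ steps and on $T_n$. This fixes the event $\{\tau\geq n\}$ and the number $d=b-W_n$, and leaves the law of $J^{(n)}$ unchanged. We have
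\[\{\tau=n\}\cap G_i=\{\tau\geq n,\ J^{(n)}_d=i\},\]
and these events partition $\{\tau=n\}$ up to the null event $\{S_n=d\}$. On the $i$-th of them the overshoot $S_n-d$ is distributed as $R^i$, by the Markov property of $J^{(n)}$ at time $d$. This proves (a). For $n=1$ the display gives the formula for $p_1$. The recursion is the Markov property of $X$ at time $1$.
\end{proof}

Part (a) is \cite[Theorem 2.5 and Corollary 2.6]{C}. It leaves us with the task of finding $p_n$ or $\Phi$.

\section{The joint distribution of threshold time and overshoot}\label{sec:main}
As in \cite{C}, we assume from now on that the spectrum of $B$ satisfies
\begin{equation}\label{eq:spec}
\Sp(\lambda^nB)\cap\Sp(B)=\emptyset\qquad\text{for all }n\in\N.
\end{equation}
Each entry $r_i(u)$ of the column vector
\[r(u)=(B-uI)^{-1}q\]
is a polynomial divided by $\chi(u)=\det(B-uI)$. By \eqref{eq:spec}, $\chi(\lambda^nB)$ is invertible for $n\in\N$, so we may form the matrices $r_i(\lambda^nB)$. Put
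\[L_n=E\big(e^{-T_1\lambda^nB}\big)\quad(n\geq0),\qquad
M_n=L_n\sum_{i=1}^m\alpha_i\,r_i(\lambda^nB)\quad(n\geq1).\]
All these matrices commute with $B$ and with each other. For $n\in\N$ and $y\in\R$ define a row vector and an $m\times m$ matrix by
\[f_n(y)=\alpha L_0M_1\cdots M_{n-1}\,e^{(\lambda^ny-b)B},\qquad
K_n(y)=\begin{pmatrix}f_n(y)\,r_1(\lambda^nB)\\ \vdots\\ f_n(y)\,r_m(\lambda^nB)\end{pmatrix}.\]
Both are bounded on $(-\infty,b]$, because $\lambda^ny\leq b$ there. Proposition \ref{prop:phase}(b) says that $f_1=p_1$ on $(-\infty,b)$.

\begin{lem}\label{lem:step}
For $x<b$ and $n\in\N$,
\[\cP f_n(x)=f_{n+1}(x)-p_1(x)K_n(b).\]
\end{lem}

\begin{proof}
By the definition of $r$ we have $\sum_jB_{ij}r_j(u)-ur_i(u)=q_i$. Insert $\lambda^nB$ for $u$ and multiply from the left by $f_n(y)$. Since $f_n'(y)=f_n(y)\lambda^nB$, the result is the $i$-th row of
\begin{equation}\label{eq:ode}
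BK_n(y)-K_n'(y)=qf_n(y).
\end{equation}
Thus $y\mapsto-\alpha e^{(w-y)B}K_n(y)$ is a primitive of $\alpha e^{(w-y)B}q\,f_n(y)$, and for $w<b$
\begin{align*}
E\big(f_n(w+S_1);w+S_1<b\big)&=\int_w^b\alpha e^{(w-y)B}q\,f_n(y)\,dy\\
&=\alpha K_n(w)-\alpha e^{(w-b)B}K_n(b).
\end{align*}
Now put $w=\lambda x-T_1$ and take expectations. The left side becomes $\cP f_n(x)$. The two terms on the right become $f_n(\lambda x)M_n=f_{n+1}(x)$ and $p_1(x)K_n(b)$.
\end{proof}

\begin{thm}\label{thm:main}
For $x<b$ the vectors $p_n(x)$ are determined by the recursion
\begin{equation}\label{eq:renewal}
f_n(x)=p_n(x)+\sum_{k=1}^{n-1}p_{n-k}(x)K_k(b),\qquad n\in\N.
\end{equation}
The series $F(x)=\sum_{n\geq1}\rho^nf_n(x)$ and $D=I+\sum_{n\geq1}\rho^nK_n(b)$ converge absolutely, and
\begin{equation}\label{eq:system}
\Phi(x)D=F(x).
\end{equation}
\end{thm}

\begin{proof}
For $n=1$, \eqref{eq:renewal} reads $f_1=p_1$. To pass from $n$ to $n+1$, apply $\cP$ to both sides, using Lemma \ref{lem:step} on the left and $\cP p_j=p_{j+1}$ on the right.

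As $n\to\infty$, we have $L_n\to I$ by bounded convergence, and $r_i(\lambda^nB)\to I$ because $r(0)=\mathbf 1$. So $M_n\to I$. It follows that $f_n(y)$ and $K_n(y)$ are $O((1+\varepsilon)^n)$ for every $\varepsilon>0$, locally uniformly in $(y,b)$. Hence the series converge absolutely. Multiplying \eqref{eq:renewal} by $\rho^n$ and summing gives \eqref{eq:system}.
\end{proof}

Multiplication of \eqref{eq:system} by the column $e^{\delta b}r(\delta)$ gives Christensen's theorem.

\begin{cor}[{\cite[Theorem 3.4]{C}}]\label{cor:C}
For $x<b$ and $\delta\in\C\setminus\Sp(B)$,
\[\sum_{i=1}^m\eta_{\delta,i}\Phi_i(x)=h_\delta(x),\]
where $\eta_{\delta,i}=e^{\delta b}e_iDr(\delta)$ and $h_\delta(x)=e^{\delta b}F(x)r(\delta)$.
\end{cor}

To see that these are the same coefficients as in \cite{C}, recall the notation used there:
\[e^{\psi_2(u)}=Ee^{-uT_1},\qquad e^{\psi^i}=r_i,\qquad e^{\psi}=e^{\psi_2}\alpha r,\qquad \phi(u)=\sum_{k\geq0}\psi(\lambda^ku).\]
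The logarithmic moment condition makes the last series converge. With the abbreviation $C_n=e^{\psi_2(B)+\phi(\lambda B)-\phi(\lambda^nB)}$, the definitions in \cite{C} read, for $x<b$,
\begin{align*}
h_\delta(x)&=e^{\delta b}\sum_{n\geq1}\rho^n\alpha C_ne^{(\lambda^nx-b)B}\,r(\delta),\\
\eta_{\delta,i}&=e^{\delta b}\Big(e_i+\sum_{n\geq1}\rho^n\alpha C_ne^{(\lambda^nb-b)B}e^{\psi^i(\lambda^nB)}\Big)r(\delta).
\end{align*}
Since $\phi(\lambda B)-\phi(\lambda^nB)=\sum_{k=1}^{n-1}\psi(\lambda^kB)$, we have $C_n=L_0M_1\cdots M_{n-1}$, and the two sets of definitions agree.

The proof of the theorem of \cite{C} is now complete. In the next two subsections we solve the system.

\subsection{Exponential upward innovations}
Let $S_1$ be exponential with rate $\mu$. Then $m=1$ and $B=q=\mu$, condition \eqref{eq:spec} holds, and $r(\lambda^n\mu)=1/(1-\lambda^n)$. Equation \eqref{eq:system} is scalar with $D\geq1$, and we obtain \cite[Theorem 3.5]{C} in the following form.

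\begin{cor}
Let $a_0=1$ and $a_n=\prod_{k=1}^n(1-\lambda^k)^{-1}E(e^{-\lambda^{k-1}\mu T_1})$. Then
\[E_x(\rho^\tau)=\frac{\sum_{n\geq1}\rho^n(1-\lambda^n)a_ne^{\lambda^n\mu x}}{\sum_{n\geq0}\rho^na_ne^{\lambda^n\mu b}},\qquad x<b.\]
\end{cor}

\subsection{General phasetype innovations}
For $m>1$ the entries of $K_n(b)$ may have either sign, and the invertibility of $D$ requires an argument. The next theorem allows multiple eigenvalues and non-minimal representations $(Q,\alpha)$.

\begin{thm}\label{thm:inv}
For all $\rho\in(0,1)$ and $b\geq0$ the matrix $D$ is invertible. Hence
\[\Phi(x)=F(x)D^{-1},\qquad x<b.\]
\end{thm}

\begin{proof}
Let $Dv=0$. By \eqref{eq:system}, $F(y)v=0$ for all $y<b$. Put $z(y)=\sum_{n\geq1}\rho^nK_n(y)v$, so that $z(b)=-v$. Since $K_n'=K_n\lambda^nB$, the bound in the proof of Theorem \ref{thm:main} allows us to differentiate this series termwise any number of times. By \eqref{eq:ode}, $z'=Bz$ on $(-\infty,b)$, and so $z^{(j)}(b)=-B^jv$ for all $j\geq0$. Taking linear combinations, we find for every polynomial $\pi$ that
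\[-\pi(B)v=\sum_{n\geq1}\rho^nK_n(b)\,\pi(\lambda^nB)v.\]
Choose $N$ with $\theta:=\lambda^N\|B\|\,\|B^{-1}\|<1$ in the operator norm, and take
\[\pi(u)=u^j\pi_0(u),\qquad \pi_0(u)=\prod_{n=1}^N\chi(\lambda^{-n}u).\]
The terms with $n\leq N$ vanish by the Cayley--Hamilton theorem. Multiplying from the left by $B^{-j}$, we get
\[\|\pi_0(B)v\|\leq\theta^j\sum_{n>N}\rho^n\|K_n(b)\|\,\|\pi_0(\lambda^nB)v\|.\]
The sum is finite and does not depend on $j$, so $\pi_0(B)v=0$. By \eqref{eq:spec} the matrix $\pi_0(B)$ is invertible. Therefore $v=0$.
\end{proof}

\begin{rem}
If $B$ has distinct eigenvalues $\mu_1,\dots,\mu_m$, write $r(\delta)=\sum_jv_j/(\mu_j-\delta)$ and let $V$ have the columns $v_j$. Cancelling $e^{\delta b}$ in Corollary \ref{cor:C} and comparing partial fractions gives $\Phi(x)DV=F(x)V$. This is the system solved in \cite[Theorem 3.7]{C} under the assumption that its matrix is invertible. Working with \eqref{eq:system} makes both the decomposition and the assumption unnecessary.
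\end{rem}

\section{An application to optimal stopping}\label{sec:stop}
Consider the problem of maximizing $E_x(\rho^\sigma g(X_\sigma);\sigma<\infty)$ over stopping times $\sigma$, where $g\geq0$ is continuous. We now indicate the dependence on $b$ by a superscript. By Proposition \ref{prop:phase} and Theorem \ref{thm:inv}, the threshold time $\tau_b$ has the value
\[\sum_{i=1}^m\big(F^b(x)(D^b)^{-1}\big)_i\,Eg(b+R^i),\qquad x<b,\quad b\geq0.\]
In \cite[Section 6]{C} the best threshold is located by continuous fit. One hypothesis there is that two one-sided limits of $\Phi$ coincide. Under \eqref{eq:spec} this always holds.

\begin{cor}
For every $b\geq0$,
\[\lim_{\varepsilon\searrow0}\Phi^b(b-\varepsilon)=\lim_{\varepsilon\searrow0}\Phi^{b+\varepsilon}(b).\]
\end{cor}

\begin{proof}
The series $F^b(x)$ and $D^b$ converge locally uniformly, so they are continuous in $(x,b)$. By Theorem \ref{thm:inv}, both limits equal $F^b(b)(D^b)^{-1}$.
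\end{proof}

\end{document}
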